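\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{Sharp bounds for DP-colorings of graphs\\ with high chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corl}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[theo]
\newtheorem{smallcorl}[claim]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\0}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $Z_{DP}(G)$ be the least $s$ for which the join of a graph $G$ with $K_s$ has equal DP-chromatic and chromatic numbers. We prove that $Z_{DP}(G)\le m+30\sqrt m$ for every graph with $m$ edges, which is optimal apart from the coefficient of $\sqrt m$. For all large $n$, we show that the maximum of $Z_{DP}(G)$ over $n$-vertex graphs is exactly $\lfloor n^2/4\rfloor-\lceil n/2\rceil$. We also obtain the exact DP-analog of Ohba's conjecture for large $n$: every $n$-vertex graph $G$ with $\chi(G)\ge n+3-\lfloor 2\sqrt{n+1}\rfloor$ satisfies $\chi_{DP}(G)=\chi(G)$, and this threshold cannot be lowered.
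\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\deg_G(v)$ for the degree of a vertex $v$, $\chi(G)$ for the chromatic number, and $\chi_\ell(G)$ for the list chromatic number. We put $[q]\coloneqq\set{1,\ldots,q}$, and $\one[P]$ is $1$ or $0$ according as the statement $P$ is true or false. If $A$ is a finite set disjoint from $V(G)$, then $\J(G,A)$ is the join of $G$ with the complete graph on $A$. When only $s=|A|$ matters, we write $\J(G,s)$. Thus $\chi(\J(G,s))=\chi(G)+s$.

\subsection{Ohba's conjecture and its analog for DP-coloring}

Ohba~\cite{Ohba} conjectured, and Noel, Reed, and Wu~\cite{NRW} proved, that $\chi_\ell(G)=\chi(G)$ whenever $|V(G)|\le 2\chi(G)+1$. In particular, every graph can be given equal list and ordinary chromatic numbers by joining it with a clique of linear size. The least size of such a clique was studied by Enomoto, Ohba, Ota, and Sakamoto~\cite{EOOS}. We consider the same questions for DP-coloring, a generalization of list coloring due to Dvo\v r\'ak and Postle~\cite{DP}.

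\begin{defn}
A \emph{cover} of a graph $G$ is a pair $(L,H)$, where $H$ is a graph whose vertices, called \emph{colors}, are partitioned into cliques $L(v)$, $v\in V(G)$, called \emph{lists}. For $u\ne v$, the edges between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$. A \emph{coloring} of a set $W\subseteq V(G)$ is a choice of pairwise nonadjacent colors $f(v)\in L(v)$, $v\in W$. If $V(G)$ has a coloring, then $G$ is \emph{$(L,H)$-colorable}. The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $q$ such that $G$ is $(L,H)$-colorable whenever all lists have size at least $q$.
\end{defn}

Bernshteyn, Kostochka, and Zhu~\cite{BKZ} introduced the parameters
\[
Z_{DP}(G)\coloneqq\min\set{s\ge0:\chi_{DP}(\J(G,s))=\chi(G)+s},\qquad
Z_{DP}(n)\coloneqq\max_{|V(G)|=n}Z_{DP}(G).
\]
Adding a vertex raises $\chi_{DP}$ by at most $1$, so $\chi_{DP}(\J(G,s))=\chi(G)+s$ for all $s\ge Z_{DP}(G)$. They also defined $r(n)$, the least $r$ such that all $n$-vertex graphs $G$ with $\chi(G)\ge r$ satisfy $\chi_{DP}(G)=\chi(G)$.

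\begin{theo}[Bernshteyn--Kostochka--Zhu~\cite{BKZ}]\label{theo:BKZ}
If $G$ has $m$ edges, then $Z_{DP}(G)\le 3m$. Furthermore, $n^2/4-O(n)\le Z_{DP}(n)\le 3n^2/2$ and
\[
(1/\sqrt6-o(1))\sqrt n\le n-r(n)\le(2+o(1))\sqrt n.
\]
\end{theo}

The best upper bounds known to us come from a refinement of the argument in~\cite{BKZ}.

\begin{theo}[Zhang--Dong~\cite{ZD}]\label{theo:ZD}
If $G$ has $m$ edges and $\chi(G)=k$, then $Z_{DP}(G)\le\bigl\lceil\frac{4(k+1)}{2k+1}\,m\bigr\rceil$. For $n\ge2$, we have $Z_{DP}(n)\le n^2-(n+3)/2$.
\end{theo}

A threshold of square-root order also occurs for the Alon--Tarsi number; see Sikora~\cite{Sikora}.

\subsection{The results of this paper}

The coefficient of $m$ in Theorem~\ref{theo:ZD} is always greater than $2$. Our first result reduces it to $1$.

\begin{theo}\label{theo:edges}
Every graph $G$ with $m$ edges satisfies $Z_{DP}(G)\le m+30\sqrt m$.
\end{theo}

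The balanced complete bipartite graphs used in~\cite{BKZ} have $Z_{DP}(G)\ge m-2\sqrt m$, so only the coefficient of $\sqrt m$ can be improved. In terms of the number of vertices we obtain an exact answer. Let
\[
z(n)\coloneqq\lceil n/2\rceil\bigl(\lfloor n/2\rfloor-1\bigr)=\lfloor n^2/4\rfloor-\lceil n/2\rceil .
\]

\begin{theo}\label{theo:upper}
For all sufficiently large $n$, $Z_{DP}(n)\le z(n)$.
\end{theo}

\begin{theo}\label{theo:lower}
For all sufficiently large $n$, $Z_{DP}(K_{\lfloor n/2\rfloor,\lceil n/2\rceil})\ge z(n)$. Hence $Z_{DP}(n)=z(n)$.
\end{theo}

The proofs also determine the DP-analog of the Noel--Reed--Wu threshold.

\begin{corl}\label{corl:r}
For all sufficiently large $n$, $r(n)=n+3-\lfloor2\sqrt{n+1}\rfloor$.
\end{corl}

The formula for $Z_{DP}(n)$ does not hold for every $n$, since $Z_{DP}(4)=1<z(4)$ by~\cite{ZD}. We have not determined the values for small $n$, or the best coefficient of $\sqrt m$ in Theorem~\ref{theo:edges}.

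As in~\cite{BKZ,ZD}, we keep track of the colors that a vertex of $G$ saves when two vertices of the clique forbid the same color in its list. Those papers color the clique a few vertices at a time. We instead color all of it first. Each color class of $G$ then takes over the color of one clique vertex, and that vertex is recolored.

Sections~\ref{sec:edges}, \ref{sec:upper}, and~\ref{sec:lower} contain the proofs of Theorems~\ref{theo:edges}, \ref{theo:upper}, and~\ref{theo:lower}, respectively. Corollary~\ref{corl:r} is proved at the end of Section~\ref{sec:lower}.

\section{Proof of Theorem~\ref{theo:edges}}\label{sec:edges}

We prove a slightly more precise statement.

\begin{theo}\label{theo:edges2}
Let $G$ be a graph with $m$ edges and chromatic number $k\ge2$. If $s\ge m+12k+2\sqrt{2m}+1$, then $\chi_{DP}(\J(G,s))=s+k$.
\end{theo}

The proof uses a recoloring procedure, which we describe in enough generality for Section~\ref{sec:upper} as well. Let $V(G)$ be partitioned into independent sets $V_1,\ldots,V_k$, let $|A|=s\ge k\ge2$, and let $(L,H)$ be a cover of $\J(G,A)$ with lists of size at least $s+k$. In looking for a coloring, we may assume that all lists have size exactly $s+k$ and that the matching over each edge is perfect. If $x\in L(u)$ and $v$ is adjacent to $u$, we write $x[v]$ for the neighbor of $x$ in $L(v)$.

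The set $A$ can be colored greedily. Given a coloring $\phi$ of $A$ and a vertex $v\in V(G)$, let
\[
U(v)\coloneqq L(v)\setminus\set{\phi(a)[v]:a\in A},\qquad t(v)\coloneqq|U(v)|-k\ge0 .
\]
Call $a\in A$ \emph{private} for $v$ if $\phi(a)[v]\ne\phi(a')[v]$ for all $a'\in A\setminus\set a$. Let $\nu(v)$ be the number of vertices of $A$ that are not private for $v$. A color in $L(v)$ with $j\ge2$ neighbors in $\phi(A)$ contributes $j$ to $\nu(v)$ and $j-1$ to $t(v)$. Therefore
\begin{equation}\label{eq:nu}
\nu(v)\le2t(v).
\end{equation}
From now on, $\phi$ is a fixed coloring of $A$ that maximizes
\[
\tau\coloneqq\sum_{v\in V(G)}\min\set{t(v),\,\deg_G(v)+1}.
\]
Call $v\in V(G)$ \emph{active} if $t(v)\le\deg_G(v)$. For each $a\in A$, at least $k$ colors in $L(a)\setminus\set{\phi(a)}$ have no neighbor in $\phi(A\setminus\set a)$. Fix a set $S(a)$ of exactly $k$ of them. A triple $(v,a,x)$ is \emph{bad} if $v$ is active, $x\in S(a)$, and $x[v]\notin U(v)$.

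\begin{lemma}\label{lemma:bad}
There are at most $2k\tau$ bad triples.
\end{lemma}
\begin{proof}
Recoloring a vertex $a$ with a color $x\in S(a)$ gives another coloring of $A$, and changes $t(v)$ by
\[
\one[x[v]\notin U(v)]-\one[a\text{ is not private for }v].
\]
If $v$ is active, its summand in $\tau$ changes by exactly this amount. If $t(v)=\deg_G(v)+1$, the summand can decrease only if $a$ is not private for $v$, and then by at most $1$. All other summands are unchanged. No recoloring increases $\tau$. Summing over all pairs $(a,x)$, we see that the number of bad triples is at most $k\sum\nu(v)$, where $v$ ranges over the vertices with $t(v)\le\deg_G(v)+1$. Now apply~\eqref{eq:nu}.
\end{proof}

The next lemma is a special case of a theorem of Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK} on fractional packings. We include the short proof.

\begin{lemma}\label{lemma:uniform}
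For distinct $a_1,\ldots,a_k\in A$, there is a random choice of pairwise nonadjacent colors $x_i\in S(a_i)$ such that each $x_i$ is uniformly distributed on $S(a_i)$.
\end{lemma}
\begin{proof}
We prove this by induction on $k$, for any $k$ sets of size $k$ with a matching between each two. The case $k=1$ is trivial. Extend the matchings to perfect ones, choose $x_1$ uniformly, delete its neighbor from each of the other sets, and apply the induction hypothesis to those sets. The element deleted from the $i$th set is uniform, and $x_i$ is uniform among the remaining elements. So $x_i$ is uniform on the whole set.
\end{proof}

Suppose we have chosen distinct vertices $a_1,\ldots,a_k\in A$, called \emph{donors}, and pairwise nonadjacent colors $x_i\in S(a_i)$. Let $\psi$ be the coloring of $A$ obtained from $\phi$ by recoloring each $a_i$ with $x_i$. A color in $U(v)$ is \emph{leftover} if it is adjacent to none of $x_1,\ldots,x_k$. Each $v\in V(G)$ has at least $t(v)$ leftover colors, and they have no neighbors in $\psi(A)$. Vertices that are not active can therefore be colored greedily at the end, and \emph{it suffices to extend $\psi$ to the active vertices}. The definitions also give the following.
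\begin{enumerate}[label=($*$)]
\item If $v$ is active, $a_i$ is private for $v$, and $\phi(a_i)[v]$ has a neighbor in $\psi(A)$, then this neighbor is $x_j$ for some $j\ne i$, and the triple $(v,a_j,x_j)$ is bad.
\end{enumerate}

Now suppose that the donors are chosen by some random rule such that
\begin{equation}\label{eq:rho}
\Pr[a_i=a\text{ and }a_j=a']\le\rho\qquad\text{for all }i\ne j\text{ and }a,a'\in A.
\end{equation}
Given the donors, choose $x_1,\ldots,x_k$ as in Lemma~\ref{lemma:uniform}. Then give each active vertex $v\in V_i$ a color $f(v)$ as follows. If $a_i$ is private for $v$, call $v$ \emph{regular} and set $f(v)\coloneqq\phi(a_i)[v]$. Otherwise $t(v)\ge1$, and we choose $f(v)$ uniformly among the leftover colors of $v$, independently for different vertices.

To describe the distribution of $f$, define for $a\in A$ and $y\in L(v)$
\[
w_v(a,y)\coloneqq\begin{cases}
1&\text{if $a$ is private for $v$ and }y=\phi(a)[v],\\
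1/t(v)&\text{if $a$ is not private for $v$ and }y\in U(v),\\
0&\text{otherwise,}
\end{cases}
\]
and let $p_v(y)\coloneqq\sum_{a\in A}w_v(a,y)$. By~\eqref{eq:nu},
\begin{equation}\label{eq:p}
p_v(y)\le1+\one[y\in U(v)]\qquad\text{and}\qquad\sum_{y\in L(v)}p_v(y)\le s+2k .
\end{equation}
Indeed, the last sum equals $s$ if $t(v)=0$, and $s+k\nu(v)/t(v)$ otherwise.

\begin{lemma}\label{lemma:prob}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The probability that some $f(v)$ has a neighbor in $\psi(A)$ is at most $2k\tau\rho$.
\item If $u\in V_i$ and $v\in V_j$ are active, $i\ne j$, $y\in L(u)$, and $y'\in L(v)$, then
\[
\Pr[f(u)=y]\le p_u(y)\max_{a\in A}\Pr[a_i=a],\qquad
\Pr[f(u)=y,\ f(v)=y']\le\rho\,p_u(y)\,p_v(y').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only regular vertices need to be considered. Let $(v,a,x)$ be a bad triple with $v\in V_i$. At most one vertex $a'$ is private for $v$ and satisfies $\phi(a')[v]=x[v]$. For each $j\ne i$, the probability that $a_i=a'$, $a_j=a$, and $x_j=x$ is at most $\rho/k$. Sum over $j$ and over all bad triples, and use ($*$) and Lemma~\ref{lemma:bad}.

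(b) Given the donors and $x_1,\ldots,x_k$, the events $f(u)=y$ and $f(v)=y'$ are independent, with probabilities at most $w_u(a_i,y)$ and $w_v(a_j,y')$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:edges2}]
Isolated vertices of $G$ can be colored last, so assume there are none. Then $\tau\le2m+|V(G)|\le4m$. Let $(a_1,\ldots,a_k)$ be a uniformly random sequence of distinct vertices of $A$, so that~\eqref{eq:rho} holds with $\rho=1/(s(s-1))$. Consider an edge $uv$ of $G$ with active ends, where $\deg_G(v)\le\deg_G(u)$. By Lemma~\ref{lemma:prob}(b) and~\eqref{eq:p}, the probability that $f(u)$ and $f(v)$ are adjacent is at most
\[
\rho\sum_{y\in L(u)}p_u(y)\,p_v(y[v])\le\rho\,(s+2k+2|U(v)|)\le\rho\,(s+4k+2\deg_G(v)).
\]
We have $\sum_{uv\in E(G)}\deg_G(u)\deg_G(v)\le(2m)^2/2$, so the Cauchy--Schwarz inequality gives
\[
\sum_{uv\in E(G)}\min\set{\deg_G(u),\deg_G(v)}\le\sum_{uv\in E(G)}\sqrt{\deg_G(u)\deg_G(v)}\le m\sqrt{2m}.
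\]
Put $c\coloneqq12k+2\sqrt{2m}$. Adding the bound from Lemma~\ref{lemma:prob}(a), we find that $f$ fails to extend $\psi$ to a coloring of the active vertices with probability at most
\[
\frac{m(s+c)}{s(s-1)}\le\frac{m(s+c)}{s(m+c)}<1. \qedhere
\]
\end{proof}

To deduce Theorem~\ref{theo:edges}, note that $Z_{DP}(G)=0$ if $m=0$. Otherwise $k\ge2$ and $m\ge\binom k2\ge k^2/4$, so $\lceil m+12k+2\sqrt{2m}+1\rceil\le m+30\sqrt m$.

\section{Proof of Theorem~\ref{theo:upper}}\label{sec:upper}

If $G$ has $n$ vertices and at least one edge, then $F=\J(G,z(n))$ satisfies the hypotheses of the following theorem. So it implies Theorem~\ref{theo:upper}.

\begin{theo}\label{theo:upper2}
Let $n$ be sufficiently large, and let $F$ be a graph with $|V(F)|-\chi(F)\le n-2$ and $\chi(F)\ge z(n)+2$. Then $\chi_{DP}(F)=\chi(F)$.
\end{theo}
\begin{proof}
All implied constants below are absolute. After adding edges, we may assume that $F$ is complete multipartite. Then $F=\J(G,A)$, where $G$ is complete multipartite with parts $V_1,\ldots,V_k$ of sizes $n_1,\ldots,n_k\ge2$, and $\sum_i(n_i-1)\le n-2$. In particular, $k\le n$ and $|V(G)|\le2n$. If $k\le1$, then $F$ is $(\chi(F)-1)$-degenerate and we are done, so let $k\ge2$. We have $s\coloneqq|A|\ge z(n)+2-k$, and it suffices to treat the case $s=z(n)+2-k$.

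Suppose that some cover $(L,H)$ of $F$ with lists of size $s+k$ admits no coloring. We use the notation of Section~\ref{sec:edges}. Let $T\coloneqq\set{v\in V(G):t(v)\ge1}$. For each $v\in T$, fix a set $Q(v)\subseteq U(v)$ of size $k+1$. However the donors are chosen and recolored, $Q(v)$ contains a leftover color.

Number the parts so that $V_1$ and $V_2$ are two largest ones and $n_3\ge\cdots\ge n_k$. We may also assume that $|T\cap V_1|\le|T\cap V_2|$, and that $n_1\le n_2$ if equality holds. Put $\ell\coloneqq\sum_{i\ge3}(n_i-1)$. Then $k\le\ell+2$ and $n_1+n_2\le n-\ell$. Hence $s\ge n^2/4-n/2-\ell-1$ and $n_1n_2\le(n-\ell)^2/4\le n^2/4-\ell n/4$, which gives
\begin{equation}\label{eq:slack2}
s-1-n_1n_2\ge\ell\,(n/4-1)-n/2-2.
\end{equation}
For $i\ge3$, let $M\coloneqq n_1+\cdots+n_i\le n+i$. Since $n_i\le M/i$, we have
\[
n_i(M-n_i)\le(n+i)^2(i-1)/i^2\le2n^2/9+3n.
\]
As $s=n^2/4-O(n)$, it follows that
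\begin{equation}\label{eq:slack3}
s-k-n_i(n_1+\cdots+n_{i-1})\ge n^2/40\qquad\text{for all }i\ge3.
\end{equation}
Let $C\coloneqq10^4$.

\begin{claim}\label{claim:random}
If $Y\subseteq T\cap V_2$ and $k|Y|\le\sqrt n$, then $s-1-n_1(n_2-|Y|)<Cn$.
\end{claim}
\begin{proof}
Suppose not. We choose the donors in order. At step $i$, call $a\in A\setminus\set{a_1,\ldots,a_{i-1}}$ \emph{eligible} if there are no $j<i$, $u\in V_j\setminus Y$, and $v\in V_i\setminus Y$ such that $a$ is private for $v$ and $\phi(a)[v]$ is adjacent to $\phi(a_j)[u]$. Choose $a_i$ uniformly among the eligible vertices. Each pair $(u,v)$ rules out at most one vertex $a$. So there are at least $Cn$ eligible vertices at step $2$, and, by~\eqref{eq:slack3}, at least $n^2/40$ at every other step. Thus~\eqref{eq:rho} holds with $\rho=40/(Cn^3)$.

Define $\psi$ and $f$ as in Section~\ref{sec:edges}. Since $\tau\le4n^2$, the event in Lemma~\ref{lemma:prob}(a) has probability at most $8n^3\rho$. Let $uv$ be an edge of $G$ whose ends are active and not in $Y$. If $u$ and $v$ are both regular, then $f(u)$ and $f(v)$ are nonadjacent, by eligibility. Otherwise $f(u)\in U(u)$ or $f(v)\in U(v)$. By Lemma~\ref{lemma:prob}(b) and~\eqref{eq:p}, the colors $f(u)$ and $f(v)$ are therefore adjacent with probability at most $4\rho(|U(u)|+|U(v)|)\le24n\rho$. There are at most $2n^2$ edges, so all these events have total probability at most $56n^3\rho<1/2$.

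Finally, let $v\in Y$ and $y\in Q(v)$, and let $u\in V(G)\setminus V_2$ be active. By Lemma~\ref{lemma:prob}(b), $f(u)$ is adjacent to $y$ with probability at most $80/n^2$. The sum over all $v$, $y$, and $u$ is $O(k|Y|/n)=o(1)$.

Fix an outcome in which none of these events occurs. Color the active vertices outside $Y$ by $f$, and give each $v\in Y$ a leftover color from $Q(v)$. This extends $\psi$ to all active vertices, a contradiction.
\end{proof}

\begin{smallcorl}\label{corl:bounded}
The numbers $\ell$, $k$, and $|T|$ are $O(1)$.
\end{smallcorl}
\begin{proof}
Claim~\ref{claim:random} with $Y=\0$ gives $s-1-n_1n_2<Cn$. By~\eqref{eq:slack2}, $\ell=O(1)$, and so $k=O(1)$. Also, $n_1(n-n_1)\ge n_1n_2\ge n^2/4-O(n)$, so $n_1\ge n/3$. If $T\cap V_2$ had a subset $Y$ of size $4C$, then~\eqref{eq:slack2} would give $s-1-n_1(n_2-|Y|)\ge-n+4Cn/3\ge Cn$, contrary to Claim~\ref{claim:random}. Hence $|T|\le2|T\cap V_2|+2\ell=O(1)$.
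\end{proof}

\begin{claim}\label{claim:clean}
$k=2$ and $T=\0$.
\end{claim}
\begin{proof}
Let $Y\coloneqq T\cap V_2$. If the claim fails, then $\ell\ge1$ or $Y\ne\0$. In either case $(n_1-1)+(n_2-|Y|)\le n-2$, and so
\begin{equation}\label{eq:reject}
(n_1-1)(n_2-|Y|)\le(n-2)^2/4<s-1 .
\end{equation}
Call $a\in A$ \emph{clean} if
\begin{enumerate}[label=(\roman*),nosep]
\item $a$ is private for every active vertex;
\item no bad triple $(v,a',x)$ satisfies $a'=a$ or $x[v]=\phi(a)[v]$;
\item there is no active $u\in V(G)\setminus V_2$ such that $\phi(a)[u]$ has a neighbor in $\bigcup_{v\in Y}Q(v)$.
\end{enumerate}
By Corollary~\ref{corl:bounded}, $\tau=O(n)$. By~\eqref{eq:nu}, at most $2\tau$ vertices violate (i). Among the others, each of the $O(n)$ bad triples rules out at most two in (ii), and each pair consisting of a vertex $u$ and a color in $\bigcup_{v\in Y}Q(v)$ rules out at most one in (iii). So all but $O(n)$ vertices of $A$ are clean.

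Let $a_1$ be clean, and set $f(u)\coloneqq\phi(a_1)[u]$ for the active vertices $u\in V_1$. These colors are adjacent to at most $n_1$ colors in each list $L(v)$, $v\in V_2$. Call the latter \emph{blocked}. Say that $v\in V_2\setminus Y$ \emph{rejects} $a\ne a_1$ if both $\phi(a_1)[v]$ and $\phi(a)[v]$ are blocked. Since $t(v)=0$, the colors $\phi(a)[v]$, $a\in A$, are distinct, and so $v$ rejects at most $n_1-1$ vertices. By~\eqref{eq:reject}, some $a_2\ne a_1$ is not rejected. For each $v\in V_2\setminus Y$, let $f(v)$ be one of the colors $\phi(a_1)[v]$, $\phi(a_2)[v]$ that is not blocked.

For $i=3,\ldots,k$ in turn, choose a new clean vertex $a_i$ such that the colors $f(v)\coloneqq\phi(a_i)[v]$, for active $v\in V_i$, are not adjacent to earlier values of $f$. This is possible, since at most $2n\cdot n_i=O(n)$ clean vertices are unsuitable.

Choose pairwise nonadjacent colors $x_i\in S(a_i)$, and let $\psi$ be the resulting coloring of $A$. Every value of $f$ has the form $\phi(a_i)[v]$ with $a_i$ private for $v$. If it had a neighbor in $\psi(A)$, then ($*$) would give $j\ne i$ such that both $a_i$ and $a_j$ violate (ii). This is impossible, because all donors other than $a_2$ are clean. Lastly, by (iii), each $v\in Y$ can take a leftover color from $Q(v)$. We have extended $\psi$ to all active vertices, a contradiction.
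\end{proof}

We now have $s=z(n)$, $n_1\le n_2$, and $n_1+n_2\le n$, so $(n_1-1)n_2\le s$. Since $T=\0$, every $a\in A$ is private for every $v\in V(G)$, and by Lemma~\ref{lemma:bad},
\begin{equation}\label{eq:nobad}
x[v]\in U(v)\qquad\text{for all }v\in V(G),\ a\in A,\text{ and }x\in S(a).
\end{equation}
Fix $a_1\in A$, write $S(a_1)=\set{x_1,x_1'}$, and let $\phi'$ be obtained from $\phi$ by recoloring $a_1$ with $x_1$. For $a\in A$, let $\psi_a$ be obtained from $\phi'$ by recoloring $a$, using $x_1'$ if $a=a_1$ and a color in $S(a)$ not adjacent to $x_1$ otherwise. Then $\Psi\coloneqq\set{\phi'}\cup\set{\psi_a:a\in A}$ consists of $s+1$ colorings of $A$. For $v\in V(G)$, put $y_v\coloneqq\phi(a_1)[v]$. By~\eqref{eq:nobad}, $y_v$ has no neighbor in $\psi(A)$ for any $\psi\in\Psi$.

Let $v\in V_2$. By~\eqref{eq:nobad}, the $s$ colors $\phi'(a)[v]$ are distinct elements of $L(v)\setminus\set{y_v}$. Put $g_v(\psi_a)\coloneqq\phi'(a)[v]$, and let $g_v(\phi')$ be the one remaining element of this set. Then $g_v$ is injective, and $g_v(\psi)$ has no neighbor in $\psi(A)$.

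Color each $u\in V_1$ with $y_u$. This blocks at most $n_1$ colors of each $v\in V_2$, so $y_v$ and $g_v(\psi)$ are both blocked for at most $n_1-1$ colorings $\psi\in\Psi$. As $(n_1-1)n_2<|\Psi|$, for some $\psi\in\Psi$ every $v\in V_2$ can be colored with $y_v$ or $g_v(\psi)$. So $F$ is $(L,H)$-colorable, and this contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

Theorem~\ref{theo:lower} follows from Theorem~\ref{theo:upper} and the next statement.

\begin{theo}\label{theo:lower2}
Let $n$ be sufficiently large, let $G=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, and let $q=z(n)+1$. Then $\J(G,q-2)$ has a cover with lists of size $q$ that admits no coloring.
\end{theo}

As in~\cite{BKZ}, identity matchings at the clique will confine $G$ to two colors. The construction in~\cite{BKZ} uses a fixed spanning tree of identity matchings to make each side of $G$ monochromatic. We replace this tree by a sparser graph that depends on the color.

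\begin{proof}
Let $G$ have parts $X$ and $Y$ of sizes $\alpha\coloneqq\lfloor n/2\rfloor$ and $\beta\coloneqq\lceil n/2\rceil$. Then $|E(G)|=q-1+\beta$ and $q\le\alpha^2$. Put $h\coloneqq\lceil\alpha^{2/3}\rceil$. Given $D,D'\subseteq E(G)$, form a digraph by directing the edges of $D$ from $X$ to $Y$ and those of $D'$ from $Y$ to $X$. An edge in $D\cap D'$ receives both directions. We call the strong components of this digraph the \emph{components of $(D,D')$}. They are unchanged if $D$ and $D'$ are swapped. For two perfect matchings they are the vertex sets of the cycles of their union, where a common edge counts as a cycle of length $2$.

\begin{claim}\label{claim:family}
There are sets $D_1,\ldots,D_q\subseteq E(G)$ of size $\beta$, components $K_{ij}=K_{ji}$ of $(D_i,D_j)$ for $i\ne j$, a set $B$ of $O(1)$ vertices, and a set $\Pi$ of $o(q)$ edges, with the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)},nosep]
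\item The set $\bigcup_iD_i$ has $o(q)$ edges. Each edge lies in all, or in at most $q/100$, of the sets $D_i$.
\item For each $i$, we have $K_{ij}\supseteq V(G)\setminus B$ for all but at most $3h^2$ indices $j\ne i$.
\item For each $i$ and each $e\in E(G)$, both ends of $e$ lie in $K_{ij}$ for at least $0.9q$ indices $j\ne i$.
\item The set $\Pi$ is disjoint from $\bigcup_iD_i$, and every $K_{ij}$ spans at least $400h^2$ edges of $\Pi$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose $g\in\set{127,128}$ with $\alpha-g$ even. By Vinogradov's theorem (see~\cite[Chapter~3]{Vaughan}), every large odd integer $M$ has $\Omega(M^2/(\log M)^3)$ representations as a sum of three primes. For $M=\alpha-g+3$, only $O(\alpha^{7/4})$ of them use a prime smaller than $\alpha^{3/4}$. So we can write
\[
\alpha=p_1+p_2+p_3+g-3\qquad\text{with primes }p_1,p_2,p_3\ge\alpha^{3/4}.
\]
Take disjoint complete bipartite graphs $F_1,\ldots,F_4$. The left and right parts of $F_l$ are copies of $\Z_{p_l}$ for $l\le3$, and copies of the field $\mathbb F_g$ for $l=4$. We regard permutations of these sets as perfect matchings.

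For $l\le3$, let $\M_l$ consist of the translations by $0,\ldots,h-1$. Any two of them form a Hamiltonian cycle of $F_l$. Let $\M_4$ consist of all translations if $g=127$, and of all maps $x\mapsto\lambda x+\mu$ with $\lambda\ne0$ if $g=128$. Each edge of $F_4$ lies in a fraction $1/g$ of the members of $\M_4$. Moreover:
\begin{enumerate}[label=($\dagger$)]
\item For any $M\in\M_4$, any three vertices of $F_4$ lie on one cycle of $M\cup M'$ for a fraction at least $0.95$ of the matchings $M'\in\M_4$.
\end{enumerate}
For $g=127$, every $M'\ne M$ works. For $g=128$, the multiplicative group of the field has prime order. So if $M$ and $M'$ have different slopes $\lambda$, then $M\cup M'$ consists of a common edge and one cycle through all other vertices. The fraction of unsuitable $M'$ is thus at most $1/127+3/128$.

We join the four graphs by a form of the star product, a standard operation on $1$-factorizations. For $l\le3$, choose a right vertex $u_l$ of $F_l$ and a left vertex $v_{l+1}$ of $F_{l+1}$. Do this so that, for $l\in\set{2,3}$, the edge $v_lu_l$ lies in no member of $\M_l$, which is possible since $h<p_l$. Delete these six vertices. There remain $\alpha$ left vertices, which we identify with $X$, and $\alpha$ right vertices, which we identify with vertices of $Y$. Given $M_l\in\M_l$ for $l\le4$, we obtain a perfect matching on these $2\alpha$ vertices by replacing, for each $l\le3$, the edges $xu_l\in M_l$ and $v_{l+1}y\in M_{l+1}$ with $xy$. In the union of two such matchings, the $l$th replacement merges the cycle through $u_l$ with the cycle through $v_{l+1}$, omitting these two vertices. It does not affect other cycles.

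Assign to each $i\in[q]$ a tuple $(M_1^i,\ldots,M_4^i)\in\M_1\times\cdots\times\M_4$. Since $q\le h^3$, we can make the triples $(M_1^i,M_2^i,M_3^i)$ distinct. Distribute the matchings $M_4^i$ over $\M_4$ as evenly as possible. Let $D_i$ be the matching obtained from the $i$th tuple. If $n$ is odd, then $Y$ has one more vertex $y^*$. In that case, fix $x^*\in X\cap V(F_1)$ and add $x^*y^*$ to every $D_i$, so that $y^*$ always lies in the component of $x^*$.

For $i\ne j$, take the least $l$ with $M_l^i\ne M_l^j$. Then $l\le3$, and the remaining vertices of $F_l$ lie in one component of $(D_i,D_j)$. Let $K_{ij}$ be this component, and let $B$ be the set of remaining vertices of $F_4$.

For $l\le3$, each member of $\M_l$ is assigned to at most $h^2$ indices. So, given $i$, all but at most $3h^2$ indices $j$ satisfy $M_l^i\ne M_l^j$ for all $l\le3$. For these $j$, the set $K_{ij}$ contains $V(G)\setminus B$, as well as the vertices of $B$ on the cycle of $M_4^i\cup M_4^j$ through $v_4$. This proves (D2), and (D3) follows from ($\dagger$).

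The set $\bigcup_iD_i$ has $O(h\alpha+h^2)=o(q)$ edges. An edge of $D_i$ other than $x^*y^*$ whose left end is in $F_l$, where $l\le3$, determines $M_l^i$, and so it lies in at most $h^2$ of the sets. An edge whose left end is in $F_4$ lies in at most $q/g+O(1)$ of them. This proves (D1). Finally, for $l\le3$, the graph $F_l$ retains at least $(p_l-1)^2$ edges, of which at most $hp_l$ lie in $\bigcup_iD_i$. Since $p_l/h\to\infty$, we can put $400h^2$ of the others into $\Pi$. This gives (D4).
\end{proof}

\begin{claim}\label{claim:array}
Consider a $q\times q$ array whose diagonal cell $(i,i)$ contains all the edges of $D_i$. One can put one edge $e(i,j)$, with both ends in $K_{ij}$, into each cell $(i,j)$ with $i\ne j$, so that every edge of $G$ appears exactly once in each row and in each column.
\end{claim}
\begin{proof}
Call an off-diagonal cell $(i,j)$ \emph{exceptional} if $K_{ij}\not\supseteq V(G)\setminus B$. By (D2), each row and each column has at most $3h^2$ such cells. First fill these cells one at a time. In cell $(i,j)$, use an edge of $\Pi$ spanned by $K_{ij}$ that is not yet in row $i$ or column $j$ and has so far been used fewer than $q/100$ times. At most $6h^2+300h^2$ edges are excluded, so (D4) provides a choice.

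Call an edge \emph{special} if it lies in $\Pi\cup\bigcup_iD_i$ or has an end in $B$. The number $\sigma$ of special edges is $o(q)$. We now place the special edges, one edge $e$ at a time. If $e$ lies in every $D_i$, there is nothing to do. Otherwise $e$ occupies at most $q/100+1$ cells, in distinct rows and columns. Form a bipartite graph on the rows and the columns that do not contain $e$, joining row $i$ to column $j$ if the cell $(i,j)$ is empty and $K_{ij}$ contains both ends of $e$. Its two parts have equal size, at most $q$. By (D3), its minimum degree is at least $0.9q-(q/100+1)-\sigma>q/2$. By Hall's theorem it has a perfect matching, and we put $e$ into the corresponding cells.

Each row and each column now contains every special edge once, with $\beta$ of them in the diagonal cell. It therefore has exactly $q-1-(\sigma-\beta)=|E(G)|-\sigma$ empty cells. By K\H onig's theorem, the empty cells split into $|E(G)|-\sigma$ perfect matchings between rows and columns. Assign one matching to each nonspecial edge. These cells are not exceptional and these edges avoid $B$, so the condition on the ends holds.
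\end{proof}

Let $|A|=q-2$ and $L(v)\coloneqq\set v\times[q]$ for $v\in V(G)\cup A$. Define $H$ by making each list a clique and adding the following edges:
\begin{itemize}[nosep]
\item[--] $(a,i)(v,i)$, for all $a\in A$, $v\in(V(G)\cup A)\setminus\set a$, and $i\in[q]$;
\item[--] $(x,i)(y,j)$, whenever $x\in X$, $y\in Y$, and the edge $xy$ appears in cell $(i,j)$ of the array.
\end{itemize}
By Claim~\ref{claim:array}, $(L,H)$ is a cover of $\J(G,A)$. Suppose that $v\mapsto(v,c(v))$ is a coloring. The function $c$ takes $q-2$ distinct values on $A$, so on $V(G)$ it takes only the two remaining values $i$ and $j$. Let
\[
P\coloneqq\set{x\in X:c(x)=i}\cup\set{y\in Y:c(y)=j},
\]
and consider $x\in X$ and $y\in Y$. If $xy\in D_i$ and $x\in P$, then $c(y)\ne i$, so $y\in P$. If $xy\in D_j$ and $y\in P$, then $c(x)\ne j$, so $x\in P$. Thus no arc of the digraph of $(D_i,D_j)$ leaves $P$, and $K_{ij}$ is either contained in $P$ or disjoint from it. In the first case the ends of $e(i,j)$ have adjacent colors, and in the second case the ends of $e(j,i)$ do. This is a contradiction.
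\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:r}]
For every integer $d\ge2$, we have $z(d)+d=\lceil(d+1)^2/4\rceil-1$. Hence $d\coloneqq\lfloor2\sqrt{n+1}\rfloor-1$ is the largest integer with $z(d)+d\le n$. If $F$ has $n$ vertices and $\chi(F)\ge n-d+2$, then $|V(F)|-\chi(F)\le d-2$ and $\chi(F)\ge z(d)+2$. So $\chi_{DP}(F)=\chi(F)$ by Theorem~\ref{theo:upper2}.

Conversely, let $G$ be the balanced complete bipartite graph on $d+1$ vertices. By the maximality of $d$ and Theorem~\ref{theo:lower}, we have $n-d-1<z(d+1)\le Z_{DP}(G)$. So the $n$-vertex graph $\J(G,n-d-1)$ has chromatic number $n-d+1$ and a larger DP-chromatic number. Therefore $r(n)=n-d+2=n+3-\lfloor2\sqrt{n+1}\rfloor$.
\end{proof}

\end{document}
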